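# Gordan–Rankin–Cohen brackets on contact superstrings: every dimension, order and weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $\mathfrak{osp}(n|2)$-invariant bilinear differential operators on weighted densities on the $1|n$-dimensional superstring. The classification covers every $n\ge1$, every order and all complex weights, and the target may be any space of tensor fields with finite-dimensional irreducible fibre. We give closed formulas. We also classify, for all orders and weights, the brackets between densities in the three special contact cases: two-parameter densities for $n=2$, the family $\mathfrak{osp}_a(4|2)$, and the pair $\mathfrak{as}\subset\mathfrak{kas}$. This solves the open problems on such brackets posed for $n=3,4,5,6$ in [BLLS], and corrects the classification stated there for $n=2$.

## 1. Setting and previous results

Let $\mathcal F=\mathbb C[t]\otimes\Lambda(\theta_1,\dots,\theta_n)$, $\partial_i=\partial/\partial\theta_i$ and $E=\sum\theta_i\partial_i$. As in [BLLS], the contact superalgebra $\mathfrak k(1|n)$ consists of the fields
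$$K_g=(2-E)(g)\,\partial_t+(-1)^{p(g)}\sum_i\partial_i(g)\,\partial_i+\partial_t(g)\,E,\qquad g\in\mathcal F .$$
It acts on the densities $\mathcal F_\lambda$ by $K_g+\lambda\,\partial_t(g)$. It is graded by $\deg t=2$, $\deg\theta_i=1$, $\deg K_g=\deg g-2$. The subalgebra $\mathfrak{osp}(n|2)$ corresponds to the functions $1,\theta_i,t,\theta_i\theta_j,t\theta_i,t^2$.

The best previous results on its invariant bilinear operators, called *brackets*, are as follows.

- **$n=0$.** These are the classical Gordan–Rankin–Cohen brackets. Kobayashi and Pevzner [KP] determined the weights where the multiplicity is two.
- **$n=1$.** Formulas are due to Gieres–Theisen [GT] and Gargoubi–Ovsienko [GO]. Singular weights were studied in [BL], and Mtaouaa [M] found the dimensions for all weights.
- **$n=2$.** Formulas for one-parameter densities are in [BLO, Om]. Bouarroudj, Leites, Lozhechnyk and Shchepochkina [BLLS, §2] give two brackets of each order for generic two-parameter weights. They state that the dimension is two for all weights.
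- **$n=3$.** Generic formulas are in [BLO], with signs corrected in [BLLS, §3]. That section shows that the list of exceptional weights in [BLO] is wrong, recomputes it on a finite grid in orders $\le4$, and leaves the general case open.
- **$n=4,5,6$.** Computations in [BLLS, §§4–6] cover $\mathfrak{osp}_a(4|2)$ in orders $\le4$ and $\mathfrak{osp}(5|2)$ in orders $\le7$ for generic weights. They cover $\mathfrak{osp}(6|2)$, $\mathfrak{as}$ and $\mathfrak{kas}$ in orders $\le4$. Higher orders, closed formulas and exceptional weights are posed as open problems.

I know of no earlier classification for $n\ge7$. The pericontact case is already treated in all orders in [BLLS] and is not considered here.

### Symbols

Put $\mathcal D_i=\partial_i+\theta_i\partial_t$ and
$$\mathcal S=\mathbb C[x,y]\otimes\Lambda(e_1,\dots,e_n,f_1,\dots,f_n).$$
For increasing multi-indices $I,J$, the *symbol* $x^py^qe_If_J$ stands for the operator
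$$(\varphi,\psi)\mapsto(-1)^{|J|p(\varphi)}(\partial_t^p\mathcal D_I\varphi)(\partial_t^q\mathcal D_J\psi),$$
of *order* $2p+2q+|I|+|J|$. For $\Phi\in\mathcal S$, let $\ell_\Phi$ be the functional obtained by evaluating the corresponding operator at the origin.

Let $\mathfrak h\subset\mathfrak k(1|n)$ be a graded subalgebra containing the negative part and $\mathfrak o(n)$. Call $\Phi$ *singular* if $\ell_\Phi$ vanishes on $\mathfrak h_{>0}(\mathcal F_\lambda\otimes\mathcal F_\mu)$. Let $\mathrm{Sing}$ be the space of singular symbols.

We use the standard Frobenius reciprocity (see [GLS]). Invariant bilinear differential operators from $\mathcal F_\lambda\otimes\mathcal F_\mu$ to the tensor fields with fibre $V$ correspond bijectively to $\mathfrak h_0$-maps $V^*\to\mathrm{Sing}$. In particular, the brackets $\mathcal F_\lambda\otimes\mathcal F_\mu\to\mathcal F_{\lambda+\mu+N}$ of order $N$ are the $\mathfrak o(n)$-invariant singular symbols of order $N$.

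## 2. Results

Write $[z]_j=z(z-1)\cdots(z-j+1)$. Let
$$\Delta_M=\{(\alpha,\beta)\in\mathbb Z_{\ge0}^2:\ \alpha+\beta<M\},$$
which is empty for $M\le0$, and let $\chi_M$ be its indicator function on $\mathbb C^2$. For $0\le d\le n$ define
$$\Omega_r=\frac1{r!}\Big(\sum_{i=1}^n e_if_i\Big)^r,\qquad \prod_{i=1}^d(ze_i+f_i)=\sum_{j=0}^d z^j\varepsilon^{(d)}_j,\qquad \varepsilon_j=\varepsilon_j^{(n)} .$$
For $k\ge0$ and $K=k+d$, put
$$J_{d,k}=\sum_{j=0}^d\ \sum_{\substack{p+q+r=k\\ r\le n-d}}(-1)^{q+d-j}\,[\lambda+K-1]_{q+d-j}\,[\mu+K-1]_{p+j}\ \frac{x^py^q}{p!\,q!}\ \varepsilon^{(d)}_j\,\Omega_r .\tag{1}$$

**Theorem 1.** Let $\mathfrak h=\mathfrak{osp}(n|2)$, $n\ge1$, and $\lambda,\mu\in\mathbb C$. The $O(n)$-module $\mathrm{Sing}$ is as follows.

**(a)** The module $\Lambda^d\mathbb C^n$ occurs exactly in the orders $d+2k$, $k\ge0$. With $K=k+d$ and $\rho=\min(k,n-d)$, its multiplicity in order $d+2k$ is
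$$1+\chi_{K-\rho}(\lambda+K-1,\ \mu+K-1).$$
If the multiplicity is one, the copy is generated by $J_{d,k}$. If it is two, then $J_{d,k}=0$, and $\partial_\lambda J_{d,k}$ and $\partial_\mu J_{d,k}$ generate two independent copies.

**(b)** Other irreducible modules occur only if $\lambda=1-p$ and $\mu=1-q$ with integers $1\le p,q\le n-1$. They are then exactly the components of $\Lambda^p(e)\otimes\Lambda^q(f)$ that are not exterior powers of $\mathbb C^n$.

Brackets with values in densities correspond to $d=0$ and $d=n$.

**Corollary 2.** The space of $\mathfrak{osp}(n|2)$-invariant brackets $\mathcal F_\lambda\otimes\mathcal F_\mu\to\mathcal F_{\lambda+\mu+N}$ has dimension $\delta^++\delta^-$, where

- $\delta^+=1+\chi_{k-n}(\lambda+k-1,\mu+k-1)$ if $N=2k$, and $\delta^+=0$ if $N$ is odd;
- $\delta^-=1+\chi_K(\lambda+K-1,\mu+K-1)$ if $K=(N+n)/2$ is an integer $\ge n$, and $\delta^-=0$ otherwise.

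For example, $J_{0,1}=\Omega_1+\mu x-\lambda y$ is the contact bracket of densities. For $n=N=3$ we recover the six exceptional points computed in [BLLS, §3]. For $n=5$, the extreme coefficients of $J_{5,0}$ have the ratio $-[\lambda+4]_5/[\mu+4]_5$ computed in [BLLS, §5].

### The case $n=2$

Put $\xi=(\theta_1-\sqrt{-1}\,\theta_2)/\sqrt2$ and $\eta=(\theta_1+\sqrt{-1}\,\theta_2)/\sqrt2$. On the densities $\mathcal F_{\lambda,\nu}$ of [BLLS], the functions $\xi\eta$, $t\xi$, $t\eta$ act by
$$K_{\xi\eta}+\nu,\qquad K_{t\xi}+(\lambda+\nu)\xi,\qquad K_{t\eta}+(\lambda-\nu)\eta .$$
A bracket of order $N$ and *charge* $w$ maps $\mathcal F_{\lambda,\nu_1}\otimes\mathcal F_{\mu,\nu_2}$ to $\mathcal F_{\lambda+\mu+N,\,\nu_1+\nu_2-w}$.

**Theorem 3.** The $\mathfrak{osp}(2|2)$-invariant brackets of order $N\ge1$ and charge $w$ form a space of the following dimension. It is zero in all cases not listed.

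**(a)** For $N=1$, $w=\pm1$: it is $2$ if $\lambda\pm\nu_1=\mu\pm\nu_2=0$, and $1$ otherwise.

**(b)** For $N=2$, $w=\pm2$: it is $1$ if $\lambda\pm\nu_1=\mu\pm\nu_2=0$.

**(c)** For $N=2k+1\ge3$, $w=\pm1$: it is $1+\chi_k(\lambda+k,\mu+k)$.

**(d)** For $N=2k\ge2$, $w=0$: it is
$$2+\chi_{k+1}(\lambda+k,\mu+k)+\chi_{k-2}(\lambda+k-1,\mu+k-1),$$
except that it is $2$ in three cases:

- $(\lambda,\mu)=(0,-k)$ and $\nu_1\ne0$;
- $(\lambda,\mu)=(-k,0)$ and $\nu_2\ne0$;
- $(\lambda,\mu)=(-k,-k)$ and $\nu_1+\nu_2\ne0$.

Thus the assertion of [BLLS] that there are two brackets of each order holds generically, but fails at special weights in every order $N\ge1$.

### The case $n=4$

For $a\in\mathbb C$, let $\mathfrak h(a)$ be generated by $\mathfrak k(1|4)_{\le0}$ and the fields of the functions $t\theta_i-a\,\partial_i(\theta_1\theta_2\theta_3\theta_4)$. This is the family of 17-dimensional subalgebras $\mathfrak{osp}_a(4|2)$ of [BLLS, §4], written in the coordinates $\theta_i$. Its positive part is generated by these four fields, and $\mathfrak h(0)=\mathfrak{osp}(4|2)$. The limit $\mathfrak h(\infty)$ is spanned by $\mathfrak k(1|4)_{\le0}$ and the $K_g$ with $g\in\Lambda^{\ge3}(\theta)$.

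**Theorem 4.** Let $a\in\mathbb C\setminus\{0\}$. The space of $\mathfrak h(a)$-invariant brackets between densities is zero in odd orders and one-dimensional in orders $0$ and $2$. In order $2k\ge4$ its dimension is
$$2+\chi_{k+2}(\lambda+k+1,\mu+k+1)+\chi_{k-4}(\lambda+k-1,\mu+k-1),$$
except at the six points with $\lambda,\mu\in\{-1,-k,-k-1\}$ and $\lambda\ne\mu$, where it is $2$.

For $a=\infty$ and all weights, the symbols of the brackets form the space $\mathbb C[x,y]\oplus\mathbb C[x,y]\,\Omega_1$.

Closed formulas for the two generic brackets are given in §5.4.

### The case $n=6$

Fix $c$ with $c^2=-1$. Let $\Lambda^3_c$ be the irreducible 10-dimensional $\mathfrak o(6)$-module generated by $\theta_1\theta_2\theta_3+c\,\theta_4\theta_5\theta_6$. Sergeev's algebra $\mathfrak{as}$ consists of the $K_g$ with $g\in\Lambda^{\le2}(\theta)\oplus\Lambda^3_c$. The exceptional algebra $\mathfrak{kas}\subset\mathfrak k(1|6)$ contains both $\mathfrak{as}$ and $\mathfrak{osp}(6|2)$; see [BLLS, §6].

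**Theorem 5.** For all weights, the $\mathfrak{as}$-invariant brackets between densities form a free $\mathbb C[x,y]$-module with basis $1,\ \Omega_1,\ \Xi_1,\ \Xi_2$, where
$$\Xi_1=2y^2\Omega_2+y\Omega_3+c\,(2x\varepsilon_0-2y\varepsilon_1-2y\varepsilon_2-y\varepsilon_3),$$
$$\Xi_2=2x^2\Omega_2-x\Omega_3+c\,(2y\varepsilon_6-2x\varepsilon_5-2x\varepsilon_4-x\varepsilon_3).$$
The dimension in order $2k$ is therefore $2k+1$ for $k\le3$ and $4k-5$ for $k\ge3$. Up to a factor, the only $\mathfrak{kas}$-invariant brackets between densities are the product and the contact bracket.

The generators $\Xi_1,\Xi_2$ are new. They have order $8$, where the pattern found in low orders in [BLLS] breaks down.

## 3. Two tools

### 3.1. Transposition

We turn the singularity condition into differential equations on symbols. This is the idea of the F-method [KP]. For $n=1$, the operator (2) below appears, up to a sign convention, in [M].

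Identify $\mathcal F_\lambda\otimes\mathcal F_\mu$ with $\mathcal S$, taking $(x,e)$ and $(y,f)$ as two copies of $(t,\theta)$. Give $\mathcal S$ the symmetric bilinear form in which distinct monomials are orthogonal and $x^py^qe_If_J$ has square $(-1)^{p+q}p!\,q!$.

Since $(\mathcal D_I\varphi)(0)=(\partial_I\varphi)(0)$, a symbol $\Phi$ of order $N$ satisfies $\ell_\Phi=(-1)^{N(N-1)/2}\langle\Phi,\cdot\rangle$. So $\Phi$ is singular exactly when it is killed by the transposes of a set of generators of $\mathfrak h_{>0}$.

Transposition reverses products. It exchanges $x\leftrightarrow-\partial_x$ and $e_i\leftrightarrow\partial_{e_i}$, and likewise for $y,f_i$. The function $t\theta_i$ acts on $\mathcal F_\lambda$ by $\theta_i(\lambda+t\partial_t+E)-t\partial_i$. Its transpose on $\mathcal S$ is therefore
$$S_i=(\lambda+x\partial_x+E_e)\,\partial_{e_i}+e_i\partial_x+(\mu+y\partial_y+E_f)\,\partial_{f_i}+f_i\partial_y,\tag{2}$$
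where $E_e,E_f$ are the Euler operators in $e$ and $f$. For $\mathfrak{osp}(n|2)$ we get $\mathrm{Sing}=\bigcap_i\ker S_i$, which is $O(n)$-stable.

Put $L_r=\lambda+r+x\partial_x$ and $R_r=\mu+r+y\partial_y$. Then $\partial_xL_r=L_{r+1}\partial_x$ and $\partial_yR_r=R_{r+1}\partial_y$.

For a form $P(x,y)$ of degree $m$, let $P[i]$ be its coefficient of $x^iy^{m-i}/(i!(m-i)!)$. Then
$$(\partial_xP)[i]=P[i+1],\qquad(\partial_yP)[i]=P[i],$$
$$(L_rP)[i]=(\lambda+r+i)P[i],\qquad(R_rP)[i]=(\mu+r+m-i)P[i].$$

### 3.2. A bidiagonal system

For $M\ge0$ define $T_M(\alpha,\beta):\mathbb C^{M+1}\to\mathbb C^M$ and $w^M\in\mathbb C^{M+1}$ by
$$(T_Mu)_\ell=(\alpha-M+1+\ell)\,u_{\ell+1}+(\beta-\ell)\,u_\ell,\qquad w^M_\ell=(-1)^{M-\ell}[\alpha]_{M-\ell}[\beta]_\ell ,$$
with indices starting at $0$. This is the system for the classical brackets. Its kernel, and the use of parameter derivatives to describe it, are known from [KP]. We also need its image.

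**Lemma 6.**

**(i)** If $(\alpha,\beta)\notin\Delta_M$, then $T_M$ is onto and its kernel is spanned by $w^M\neq0$.

**(ii)** If $(\alpha,\beta)\in\Delta_M$, put $\gamma=M-1-\alpha-\beta$. Then $w^M=0$, the kernel has basis $\partial_\alpha w^M,\ \partial_\beta w^M$, and the image is the hyperplane
$$\sum_\ell(-1)^\ell\binom{\gamma}{\ell-\beta}b_\ell=0 .$$

*Proof.* Define $\gamma=M-1-\alpha-\beta$ in both cases. A relation $(z_\ell)$ among the rows satisfies
$$(\ell-1-\beta-\gamma)z_{\ell-1}+(\beta-\ell)z_\ell=0\qquad(0\le\ell\le M,\quad z_{-1}=z_M=0).$$
If $z\ne0$, its first nonzero index must be $\beta$ and its last must be $\beta+\gamma$. This forces $(\alpha,\beta)\in\Delta_M$. In that case the recursion has the solution $z_\ell=(-1)^\ell\binom\gamma{\ell-\beta}$, unique up to a factor. This determines the rank and the image.

Substitution gives $T_Mw^M=0$ identically in $\alpha,\beta$. If $w^M=0$, the coordinates $0$ and $M$ give $\alpha,\beta\in\{0,\dots,M-1\}$. The coordinate $\beta$ then gives $M-\beta>\alpha$. Conversely, on $\Delta_M$ every $\ell$ satisfies $\ell>\beta$ or $M-\ell>\alpha$, so $w^M=0$.

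At a point of $\Delta_M$, differentiating $T_Mw^M=0$ shows that both derivatives of $w^M$ lie in the kernel. They are independent: $\partial_\alpha w^M$ has nonzero first and zero last coordinate, and $\partial_\beta w^M$ has the opposite property. ∎

## 4. Proof of Theorem 1

### 4.1. Isotypic components

We use skew Howe duality [H]. The pairs of operators
$$\sum e_i\partial_{f_i},\ \sum f_i\partial_{e_i}\qquad\text{and}\qquad\sum e_if_i,\ \sum\partial_{f_i}\partial_{e_i}$$
generate an action of $\mathfrak{so}(4)=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ on $\Lambda(e,f)$ commuting with $O(n)$. The duality states that
$$\Lambda(e,f)=\bigoplus_W V_W\otimes W,$$
where the $W$ are pairwise non-isomorphic irreducible $\mathfrak{so}(4)$-modules and the $V_W$ are pairwise non-isomorphic irreducible $O(n)$-modules.

Hence $\mathrm{Sing}=\bigoplus V_W\otimes Z_W$ for some subspaces $Z_W\subset\mathbb C[x,y]\otimes W$. Every copy of $W$ in $\Lambda(e,f)$ has the form $v\otimes W$. So $Z_W$ is determined by the singular symbols lying in $\mathbb C[x,y]\otimes(v\otimes W)$ for a single copy.

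Each factor $\Lambda(e_i,f_i)=\langle e_i,f_i\rangle\oplus\langle1,e_if_i\rangle$ is the sum of the standard modules of the two copies of $\mathfrak{sl}(2)$. Thus a highest weight $(d,d')$ can occur only if $n=d+d'+2s$ with $s\in\mathbb Z_{\ge0}$.

To exhibit a copy, split the indices into a set of size $d$, a set of size $d'$, and $s$ pairs. Form $\varepsilon_j^{(d)}$ in the first set and $\Omega_r$ in the second. In each pair $\{i,i'\}$ form the $\mathfrak{so}(4)$-invariant $\sigma=e_if_i-e_{i'}f_{i'}$. The products
$$\sigma_1\cdots\sigma_s\,\varepsilon^{(d)}_j\,\Omega_r\qquad(0\le j\le d,\quad 0\le r\le d')$$
span a copy of $W$.

If $s=0$, this copy contains $e_1\cdots e_d$, so $V_W=\Lambda^d\mathbb C^n$. The cases $s\ge1$ therefore give exactly the other types. The types $\Lambda^0$ and $\Lambda^n$ show that the $\Omega_r$ and $\varepsilon_r$, $0\le r\le n$, form a basis of the $\mathfrak o(n)$-invariants in $\Lambda(e,f)$.

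### 4.2. The case $s\ge1$

Write $\Phi=(e_1f_1-e_2f_2)\Psi$, with $\Psi$ free of the indices $1,2$. Then
$$S_1\Phi=f_1(\lambda+x\partial_x+E_e)\Psi-e_1(\mu+y\partial_y+E_f)\Psi-e_1e_2f_2\,\partial_x\Psi-f_1e_2f_2\,\partial_y\Psi .$$
If this vanishes, $\Psi$ is independent of $x,y$ and has bidegree $(-\lambda,-\mu)$ in $(e,f)$. So $\Phi$ lies in the $O(n)$-module $\Lambda^{1-\lambda}(e)\otimes\Lambda^{1-\mu}(f)$. Conversely, (2) shows that this whole module is singular. This proves (b).

### 4.3. The case $s=0$

Let $\Phi=\sum P_{j,r}\,\varepsilon_j^{(d)}\Omega_r$, with $\Omega_r$ formed in the last $n-d$ indices. This agrees with (1), because $e_if_i\,\varepsilon^{(d)}_j=0$ for $i\le d$. In order $d+2k$ the form $P_{j,r}$ has degree $k-r$, so $r\le\rho$.

For $i>d$, write $\Omega_r=\Omega'_r+e_if_i\Omega'_{r-1}$, where the prime omits the index $i$. The coefficients of $e_i\varepsilon^{(d)}_j\Omega_r'$ and $f_i\varepsilon^{(d)}_j\Omega'_r$ in $S_i\Phi$ give
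$$\partial_xP_{j,r}=R_{d-j+r}P_{j,r+1},\qquad \partial_yP_{j,r}=-L_{j+r}P_{j,r+1}\qquad(r<n-d).\tag{3}$$

For $i\le d$ it suffices to take $i=1$, since $\Phi$ is alternating in these indices. Write $\varepsilon^{(d)}_j=e_1\varepsilon'_{j-1}+f_1\varepsilon'_j$. The coefficients of $e_1f_1\varepsilon'_j\Omega_r$ and $\varepsilon_j'\Omega_r$ give
$$\partial_xP_{j,r}=\partial_yP_{j+1,r},\qquad L_{j+r}P_{j+1,r}+R_{d-1-j+r}P_{j,r}=0\qquad(j<d).\tag{4}$$
No other terms occur, so (3) and (4) are equivalent to singularity.

Put $\alpha=\lambda+K-1$ and $\beta=\mu+K-1$. The first equation in (4) says that $P_{j,r}[i]=u^r_{i+j}$ for some $u^r\in\mathbb C^{K-r+1}$. If $d\ge1$, the second says $T_{K-r}(\alpha,\beta)u^r=0$.

Equations (3) are vacuous for $r\ge k$. For $r<\rho$ they read
$$u^r_{\ell+1}=(\beta-\ell)\,u^{r+1}_\ell,\qquad u^r_\ell=-(\lambda+r+\ell)\,u^{r+1}_\ell\qquad(0\le\ell<K-r).\tag{5}$$
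These prescribe $u^r$ in terms of $u^{r+1}$. The two prescriptions agree exactly when $T_{K-r-1}u^{r+1}=0$. When they agree, $T_{K-r}u^r=0$ follows by substitution.

Therefore
$$\Phi\mapsto u^\rho\ \text{ is an isomorphism from the solutions onto }\ker T_{K-\rho}(\alpha,\beta).\tag{6}$$
Here the condition on $u^\rho$ comes from (4) if $d\ge1$ and from (5) if $\rho\ge1$. If $d=\rho=0$, then $K=0$ and there is no condition.

The vectors $u^r=w^{K-r}$ satisfy (5) identically in $\lambda,\mu$, and they give $\Phi=J_{d,k}$. If $(\alpha,\beta)\in\Delta_{K-\rho}$, they all vanish. Differentiating $S_iJ_{d,k}=0$ then shows that $\partial_\lambda J_{d,k}$ and $\partial_\mu J_{d,k}$ are singular. Lemma 6 and (6) now give (a). ∎

## 5. The deformed cases $n=2$ and $n=4$

This section proves Theorem 3(d), and Theorem 4 for finite $a$.

### 5.1. The equations

We first transpose a cubic field. For three indices, say $1,2,3$,
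$$-K_{\theta_1\theta_2\theta_3}=\theta_1\theta_2\theta_3\,\partial_t+\sum_{\rm cyc}\theta_2\theta_3\,\partial_1 .$$
Its transpose $\Gamma$ on $\mathcal S$ is the sum of
$$-x\,\partial_{e_3}\partial_{e_2}\partial_{e_1}+\sum_{\rm cyc}e_1\partial_{e_3}\partial_{e_2}$$
and the same expression in $(y,f)$. Let primes denote $\Omega_r,\varepsilon_r$ formed in these three indices. Then
$$\Omega_2'=-\sum_{\rm cyc}e_1e_2f_1f_2,\quad \Omega'_3=-e_1e_2e_3f_1f_2f_3,\quad\varepsilon_1'=\sum_{\rm cyc}e_1f_2f_3,\quad \varepsilon'_2=\sum_{\rm cyc}e_1e_2f_3 .$$
Consequently
$$\begin{array}{c|cccc} r&0&1&2&3\\\hline \Gamma\Omega'_r&0&0&-\varepsilon_1'-\varepsilon_2'&x\varepsilon_0'-y\varepsilon'_3\\ \Gamma\varepsilon'_r&-y&-\Omega_1'&\Omega'_1&-x\end{array}\tag{7}$$

Now let $n=2h$ with $h\in\{1,2\}$. A homogeneous $\mathfrak o(n)$-invariant symbol has even order $2k$, and has the form
$$\Phi=\sum_{r=0}^nP_r\Omega_r+\sum_{r=0}^nQ_r\varepsilon_r,\qquad\deg P_r=k-r,\quad\deg Q_r=k-h.$$
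In both cases $\mathfrak h_1$ is generated over $\mathfrak o(n)$ by one element, namely $t\theta_1$ or $t\theta_1-a\theta_2\theta_3\theta_4$. So $\Phi$ is singular if and only if $(S_1+Z)\Phi=0$, where

- for $n=2$, $Z=\kappa_1\partial_{e_2}+\kappa_2\partial_{f_2}$ with $\kappa_j=-\sqrt{-1}\,\nu_j$;
- for $n=4$, $Z=a\Gamma$, with $\Gamma$ formed in the indices $2,3,4$.

Let primes now refer to the indices $2,\dots,n$. As in §4.3,
$$S_1\Phi=\sum_{r<n}\big((A_re_1+B_rf_1)\Omega'_r+(C_r+D_re_1f_1)\varepsilon'_r\big),$$
where
$$\begin{aligned}A_r&=\partial_xP_r-R_rP_{r+1},&B_r&=\partial_yP_r+L_rP_{r+1},\\ C_r&=L_rQ_{r+1}+R_{n-1-r}Q_r,&D_r&=\partial_xQ_r-\partial_yQ_{r+1}.\end{aligned}$$
Also
$$Z\Phi=\sum_{r<n}\big((P_r+e_1f_1P_{r+1})\,Z\Omega_r'-(e_1Q_{r+1}+f_1Q_r)\,Z\varepsilon'_r\big).$$
So the system is
$$A_r=A_r^*,\quad B_r=B_r^*,\quad C_r=C_r^*,\quad D_r=D_r^*\qquad(0\le r<n),$$
with the following right-hand sides, listed in order of increasing $r$.

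For $n=2$:
$$\begin{aligned}A^*&=(\kappa_2Q_1+\kappa_1Q_2,\ 0),&B^*&=(\kappa_2Q_0+\kappa_1Q_1,\ 0),\\ C^*&=(-\kappa_1P_1,\ \kappa_2P_1),&D^*&=(-\kappa_1P_2,\ \kappa_2P_2).\end{aligned}\tag{8}$$

For $n=4$:
$$\begin{aligned}A^*&=a(-yQ_1-xQ_4,\ Q_3-Q_2,\ 0,\ 0),&B^*&=a(-yQ_0-xQ_3,\ Q_2-Q_1,\ 0,\ 0),\\ C^*&=a(-xP_3,\ P_2,\ P_2,\ yP_3),&D^*&=a(-xP_4,\ P_3,\ P_3,\ yP_4).\end{aligned}\tag{9}$$

If $k<h$, all right-hand sides vanish and Corollary 2 gives the answer.

### 5.2. Reduction to one bidiagonal system

Assume $k\ge h$. Put
$$m=k-h,\quad M=k+h,\quad\alpha=\lambda+M-1,\quad\beta=\mu+M-1 .$$
Let $(c_1,c_2)=(-\kappa_1,\kappa_2)$ for $n=2$, and $(c_1,c_2)=(a,a)$ for $n=4$.

Let $\mathcal P$ be the space of tuples $P=(P_h,\dots,P_n)$ with $A_r=B_r=0$ for $h\le r<n$. The recursion (5), with $d=0$ and $r\ge h$, shows that
$$\mathcal P\cong\ker T_{k-\rho}(\alpha-h,\beta-h),\qquad\rho=\min(k,n).$$
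So $\mathcal P$ consists of the truncations of the solutions of §4.3 with $d=0$.

**Proposition 7.** The solutions of the system correspond linearly and bijectively to the pairs $(P,u)\in\mathcal P\times\mathbb C^{M+1}$ with $T_M(\alpha,\beta)\,u=b(P)$, where
$$b_{h-1}=c_1P_h[0],\qquad b_k=c_2P_h[m],\qquad b_\ell=0\ \text{ otherwise}.$$

*Proof.* **Step 1: the $A$- and $B$-equations with $r<h$.** Suppose all other equations hold. We show that these equations determine $P_{h-1},\dots,P_0$ in turn and impose no condition.

They prescribe both partial derivatives of the form $P_r$, which has positive degree. There is a solution, necessarily unique, exactly when the mixed derivatives agree. That condition is
$$\partial_xB_r^*-\partial_yA_r^*=L_{r+1}A_{r+1}+R_{r+1}B_{r+1}.$$
It holds in each of the three cases.

- For $n=2$, $r=0$, the right side is $0$. The left side is $\kappa_2D_0+\kappa_1D_1=0$.
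- For $n=4$, $r=1$, the right side is $0$. The left side is $a(D_2-D_1)=0$.
- For $n=4$, $r=0$, the left side is $a(Q_1-Q_3-yD_0-xD_3)=a(Q_1-Q_3)$. The right side is $aL_1(Q_3-Q_2)+aR_1(Q_2-Q_1)$. The right side minus the left side is $a(C_2-C_1)=0$.

**Step 2: the $D$-equations.** Fix $P\in\mathcal P$. The $D$-equations prescribe the differences $Q_r[i+1]-Q_{r+1}[i]$. So for each $\ell=0,\dots,M$, one coefficient $Q_r[i]$ with $r+i=\ell$ can be chosen freely, and it determines the others. Take as free parameters
$$u_\ell=Q_\ell[0]\ \ (\ell\le h),\qquad u_\ell=Q_h[\ell-h]\ \ (h\le\ell\le k),\qquad u_\ell=Q_{\ell-m}[m]\ \ (\ell\ge k).$$

**Step 3: the $C$-equations.** The definitions give two identities:
$$\partial_xC_r-\partial_yC_{r+1}=L_{r+1}D_{r+1}+R_{n-1-r}D_r\qquad(r\le n-2),\tag{10}$$
$$\partial_xC_{h-1}-R_hD_{h-1}=(L_h\partial_x+R_h\partial_y)Q_h.\tag{11}$$

The starred quantities also satisfy (10). To see this, use $\partial_xP_r=R_rP_{r+1}$ and $\partial_yP_r=-L_rP_{r+1}$ for $h\le r<n$. For $n=2$ both sides equal $(\kappa_2L_1-\kappa_1R_1)P_2$. For $n=4$ and $r=0,1,2$, both sides equal, respectively,
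$$a(\lambda+1)P_3,\qquad a(L_2+R_2)P_3,\qquad a(\mu+1)P_3.$$
The same relations give $\partial_xC^*_{h-1}=R_hD^*_{h-1}$.

Put $\widehat C_r=C_r-C_r^*$. Once the $D$-equations hold, we get
$$\partial_x\widehat C_r=\partial_y\widehat C_{r+1},\qquad\partial_x\widehat C_{h-1}=(L_h\partial_x+R_h\partial_y)Q_h .$$
By the first relation, $\widehat C_r[i]$ depends only on $\ell=r+i\in\{0,\dots,M-1\}$. We compute this common value as

- $\widehat C_\ell[0]$, if $\ell<h$;
- $(\partial_x\widehat C_{h-1})[\ell-h]$, if $h\le\ell<k$;
- $\widehat C_{\ell-m}[m]$, if $\ell\ge k$.

Since $(xP_3)[0]=(yP_3)[m]=0$ for $n=4$, the result in every case is
$$(\lambda+\ell)u_{\ell+1}+(\beta-\ell)u_\ell-b_\ell=(T_Mu)_\ell-b_\ell .\qquad∎$$

### 5.3. The obstruction

By Proposition 7, the space of brackets has dimension
$$\dim\ker T_M+\dim\{P\in\mathcal P:\ b(P)\in\operatorname{im}T_M\}.$$
For $c_1=c_2=0$ this is the number given by Corollary 2, which is the displayed expression in Theorem 3(d) or Theorem 4.

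In general the dimension is the same or one less. By Lemma 6, it is one less exactly when $(\alpha,\beta)\in\Delta_M$ and the linear form
$$\mathcal O(P)=(-1)^{h-1}c_1\binom{\gamma}{h-1-\beta}P_h[0]+(-1)^kc_2\binom\gamma{h-1-\alpha}P_h[m]$$
is nonzero on $\mathcal P$. Here $\alpha+\beta+\gamma=k+h-1$, and we used $\binom\gamma{k-\beta}=\binom\gamma{h-1-\alpha}$.

If $\alpha,\beta\ge h$, then $\mathcal O=0$. Otherwise $(\alpha-h,\beta-h)$ lies in no triangle $\Delta_j$, so $\mathcal P$ is spanned by the truncation of $J_{0,k}$. For this generator, $P_h[0]=(-1)^m[\alpha-h]_m$ and $P_h[m]=[\beta-h]_m$. Hence
$$(-1)^k\mathcal O=c_2\binom\gamma{h-1-\alpha}[\beta-h]_m-c_1\binom\gamma{h-1-\beta}[\alpha-h]_m.\tag{12}$$

**The case $n=2$.** Here $m=k-1$, $\alpha+\beta\le k$ and $\min(\alpha,\beta)=0$.

- If $\alpha=\beta=0$, then (12) is $(\kappa_1+\kappa_2)[-1]_{k-1}$. It is nonzero exactly when $\nu_1+\nu_2\ne0$.
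- If $\alpha=0<\beta$, it is $\kappa_2[\beta-1]_{k-1}$. It is nonzero exactly when $\beta=k$ and $\nu_2\ne0$.
- If $\beta=0<\alpha$, it is likewise nonzero exactly when $\alpha=k$ and $\nu_1\ne0$.

Since $(\lambda,\mu)=(\alpha-k,\beta-k)$, these are the three exceptions in Theorem 3(d).

**The case $n=4$, $a\ne0$.** Here $m=k-2$ and $\alpha+\beta+\gamma=k+1$. Expression (12) is antisymmetric in $\alpha,\beta$, so we may assume $\alpha<\beta$ and $\alpha\le1$.

- If $(\alpha,\beta)=(0,1)$, it equals $a\,(k[-1]_m-[-2]_m)=a(-1)^mm!\ne0$.
- If $\beta\ge2$, it equals $a\binom\gamma{1-\alpha}[\beta-2]_{k-2}$. The last factor is nonzero exactly when $\beta\ge k$. The binomial coefficient is nonzero exactly when $\beta\le k$.

So the obstruction is nonzero exactly when $\alpha,\beta$ are distinct elements of $\{0,1,k\}$. These are the six points in Theorem 4.

At each exceptional point in either case, Corollary 2 gives $3$, so the dimension is $2$. ∎

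### 5.4. Closed formulas for $\mathfrak h(a)$

Let $k\ge2$, and suppose that neither $\lambda$ nor $\mu$ is a negative integer. The space of brackets of order $2k$ is then two-dimensional, with the following basis.

- The first bracket has $P_2=P_3=P_4=0$ and $\sum Q_r\varepsilon_r=J_{4,k-2}$.
- The second has the same $P_2,P_3,P_4$ as $J_{0,k}$, together with
$$Q_2=0,\qquad Q_1=aR_2^{-1}P_2,\qquad Q_3=aL_2^{-1}P_2,$$
$$Q_0=-R_3^{-1}(axP_3+L_0Q_1),\qquad Q_4=L_3^{-1}(ayP_3-R_0Q_3).$$

For both brackets, $P_1$ and then $P_0$ are given by Euler's formula
$$(k-r)P_r=x\,(R_rP_{r+1}+A^*_r)+y\,(B_r^*-L_rP_{r+1}).$$

The first bracket is the solution $P=0$, $u=w^M$ in Proposition 7. For the second, take $u_2=\dots=u_k=0$. Then rows $2,\dots,k-1$ hold. Rows $1,0,k,k+1$ can be solved in turn for $u_1,u_0,u_{k+1},u_{k+2}$. The $C$-equations give the stated $Q_r$.

## 6. Nonzero charge for $n=2$

We prove Theorem 3(a)–(c). Put $e_\pm=(e_1\pm\sqrt{-1}\,e_2)/\sqrt2$, and define $f_\pm$ likewise. These symbols have charge $\pm1$, so $|w|\le2$. The transposes of the actions of $t\xi$ and $t\eta$ are
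$$S_\pm=(L_{\pm\nu_1}+E_e)\partial_{e_\pm}+e_\mp\partial_x+(R_{\pm\nu_2}+E_f)\partial_{f_\pm}+f_\mp\partial_y .$$
By symmetry we may assume $w>0$.

**Charge 2.** Here $\Phi=Ue_+f_+$. We have $S_-\Phi=0$ and
$$S_+\Phi=(L_{\nu_1}U)f_+-(R_{\nu_2}U)e_++(e_-\partial_xU+f_-\partial_yU)\,e_+f_+ .$$
A nonzero solution exists exactly when $\lambda+\nu_1=\mu+\nu_2=0$, and then $U$ is constant. This is (b).

**Charge 1.** Write
$$\Phi=Ue_++Vf_++Ge_+f_+f_-+He_+e_-f_+,$$
with $U,V$ of degree $k$ and $G,H$ of degree $k-1$. The equation $S_+\Phi=0$ is equivalent to
$$L_{\nu_1}U+R_{\nu_2}V=0,\qquad\partial_xG+\partial_yH=0,\tag{13}$$
$$\partial_xU=R_{\nu_2}H,\quad\partial_yU=-R_{\nu_2+1}G,\quad\partial_xV=-L_{\nu_1+1}H,\quad\partial_yV=L_{\nu_1}G.\tag{14}$$
The equation $S_-\Phi=0$ is
$$\partial_xV-\partial_yU+R_{1-\nu_2}G-L_{1-\nu_1}H=0.\tag{15}$$

For $k=0$ only $(\lambda+\nu_1)U+(\mu+\nu_2)V=0$ remains. This is (a).

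For $k\ge1$, the second equation in (13) says that $G[i]=u_i$ and $H[i]=-u_{i+1}$ for a unique $u\in\mathbb C^{k+1}$. Equations (14) are then equivalent to
$$U[i]=-(\mu+\nu_2+k-i)\,u_i,\qquad V[i]=(\lambda+\nu_1+i)\,u_i\qquad(0\le i\le k).$$
These imply the first equation in (13). Finally, (15) becomes
$$(\lambda+i+1)u_{i+1}+(\mu+k-i)u_i=0\qquad(0\le i<k),$$
that is, $T_k(\lambda+k,\mu+k)u=0$. Lemma 6 gives (c). ∎

## 7. The algebras $\mathfrak h(\infty)$, $\mathfrak{as}$ and $\mathfrak{kas}$

### 7.1. End of the proof of Theorem 4

Invariance under the cubic fields says that all entries of (9) vanish for $a=1$. Thus
$$P_2=P_3=P_4=0,\qquad Q_1=Q_2=Q_3,\qquad xQ_4=-yQ_1,\qquad yQ_0=-xQ_1 .$$
The field $K_{\theta_1\theta_2\theta_3\theta_4}$ sends $g(x,y)\in\mathcal S$ to $-2(\varepsilon_4\partial_x+\varepsilon_0\partial_y)g$. Pairing with $\Phi$ gives $xQ_4+yQ_0=0$. Hence $(x+y)Q_1=0$, and all $Q_r$ vanish.

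Conversely, for $g\in\Lambda^{\ge3}(\theta)$ the field $K_g$ maps $\mathcal F$ into the ideal generated by the $\theta_i\theta_j$. Its image in $\mathcal S$ is therefore orthogonal to $\mathbb C[x,y]\oplus\mathbb C[x,y]\Omega_1$. ∎

### 7.2. Proof of Theorem 5

Write an $\mathfrak o(6)$-invariant symbol as $\Phi=\sum P_r\Omega_r+c^{-1}\sum Q_r\varepsilon_r$. Use one prime for the indices $1,2,3$ and two primes for $4,5,6$. Then
$$\Omega_r=\sum_{p+q=r}\Omega'_p\Omega''_q,\qquad\varepsilon_r=\sum_{p+q=r}\varepsilon'_p\varepsilon''_q .$$
Since $\theta_1\theta_2\theta_3+c\,\theta_4\theta_5\theta_6$ generates $\Lambda^3_c$, the symbol $\Phi$ is singular exactly when $(\Gamma'+c\,\Gamma'')\Phi=0$.

For $0\le p,q\le3$ put
$$(U_{0q},U_{1q},U_{2q},U_{3q})=(xP_{q+3},\ -P_{q+2},\ -P_{q+2},\ -yP_{q+3}),$$
$$V_{p0}=-yQ_p-xQ_{p+3},\qquad V_{p1}=Q_{p+2}-Q_{p+1},\qquad V_{p2}=V_{p3}=0 .$$
The operator $\Gamma''$ anticommutes with $\varepsilon'_p$, and $c^{-1}=-c$. So (7) gives
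$$(\Gamma'+c\,\Gamma'')\Phi=\sum_{p,q}(U_{pq}-V_{pq})\,(\varepsilon'_p\Omega''_q+c\,\Omega'_q\varepsilon''_p).$$
The conditions are therefore $U_{pq}=V_{pq}$ for all $p,q$.

- The equations with $q=2,3$ say $P_4=P_5=P_6=0$.
- Those with $q=1$ then say $Q_2=Q_1$, $Q_4=Q_5$, $Q_3=\frac12(Q_1+Q_5)$ and $P_3=\frac12(Q_1-Q_5)$.
- Those with $q=0$ then say $P_2=yQ_1+xQ_5$, $yQ_0=-xQ_1$ and $xQ_6=-yQ_5$.

So $Q_1=2y\,g_1$ and $Q_5=2x\,g_2$ for arbitrary $g_1,g_2\in\mathbb C[x,y]$, while $P_0,P_1$ are unrestricted. This gives
$$\Phi=P_0+P_1\Omega_1+g_1\Xi_1+g_2\Xi_2$$
with unique coefficients, which proves the assertion on $\mathfrak{as}$.

Now let $\Phi$ be $\mathfrak{kas}$-invariant of order $2k$. It has the form just found, and it is $\mathfrak{osp}(6|2)$-singular. Its $O(6)$-invariant part $\sum P_r\Omega_r$ is then also $\mathfrak{osp}(6|2)$-singular. By (6), that part is determined by $P_\rho$, where $\rho=\min(k,6)$.

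If $k\ge4$, then $P_\rho=0$, so all $P_r$ vanish. From $P_3=P_2=0$ we get $Q_1=Q_5$ and $(x+y)Q_1=0$. Hence $\Phi=0$.

If $k=2$ or $3$, then $g_1=g_2=0$ for degree reasons. So $P_\rho=P_k=0$, and again $\Phi=0$.

For $k=0,1$, Theorem 1 leaves only the product $J_{0,0}$ and the contact bracket $J_{0,1}$. Both are well known to be invariant under all of $\mathfrak k(1|6)$; see [BLLS, §6]. ∎

## References

- [BL] V. Bovdi, D. Leites, *Gordan–Rankin–Cohen operators on the spaces of weighted densities in superdimension $1|1$*, arXiv:2603.08280.
- [BLLS] S. Bouarroudj, D. Leites, O. Lozhechnyk, I. Shchepochkina, *Gordan–Rankin–Cohen brackets on $1|n$-dimensional superstrings with a contact structure for $n\le6$*, arXiv:2611.20128.
- [BLO] N. Ben Fraj, I. Laraiedh, S. Omri, *Supertransvectants, cohomology, and deformations*, J. Math. Phys. 54 (2013), 023501.
- [GLS] P. Grozman, D. Leites, I. Shchepochkina, *Invariant operators on supermanifolds and standard models*, arXiv:math/0202193.
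- [GO] H. Gargoubi, V. Ovsienko, *Supertransvectants and symplectic geometry*, Int. Math. Res. Not. (2008), rnn021.
- [GT] F. Gieres, S. Theisen, *Superconformally covariant operators and super $W$-algebras*, J. Math. Phys. 34 (1993), 5964–5985.
- [H] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989), 539–570.
- [KP] T. Kobayashi, M. Pevzner, *Differential symmetry breaking operators. II. Rankin–Cohen operators for symmetric pairs*, Selecta Math. 22 (2016), 847–911; Parts I and II, arXiv:1301.2111.
- [M] W. Mtaouaa, *$\mathfrak{sl}(2)$- and $\mathfrak{osp}(1|2)$-invariant multidifferential operators*, arXiv:2611.08418.
- [Om] S. Omri, *$\mathfrak{osp}(2|2)$-trivial deformations of modules of weighted densities on the superspace $\mathbb R^{1|2}$*, J. Pseudo-Differ. Oper. Appl. 6 (2015), 461–485.
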